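\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rgen}{r_{\mathrm{gen}}}
\newcommand{\rmax}{r_{\mathrm{max}}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\defining}[1]{\textbf{#1}}
\DeclareMathOperator{\al}{al}
\DeclareMathOperator{\Sym}{Sym}

\title{Quaternary forms of rank far above the generic rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14N07. Secondary: 13H10, 15A69}
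\keywords{Waring rank, maximum rank, Pfaffian ideal}

\begin{document}

\begin{abstract}
We construct forms of degree $d$ in $4$ variables whose Waring rank exceeds
the generic rank by at least a constant times $d^{3/2}$, for every $d \geq 3$.
Buczy\'nski and Teitler obtained an excess of $1$ in odd degrees.
Our forms, like theirs, have degree one in one of the variables.
We show that for such forms, in odd degrees, the exponent $3/2$ is the best possible.
\end{abstract}
\maketitle

\section{Introduction}

The \defining{Waring rank} $r(F)$ of a complex form $F$ of degree $d$ is the number of terms
in a shortest expression $F = \ell_1^d + \dotsb + \ell_r^d$ with the $\ell_i$ linear.
Among forms of degree $d$ in $n$ variables, let $\rgen(n,d)$ be the rank of a general form
and let $\rmax(n,d)$ be the largest rank.
The first number is given by the Alexander--Hirschowitz theorem \cite{AH}.
In $4$ variables and for $d \geq 3$ it is
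\[
  \rgen(4,d) = \left\lceil \frac14 \binom{d+3}{3} \right\rceil,
\]
with the one exception $\rgen(4,4) = 10$.

Buczy\'nski and Teitler \cite{BT} asked whether the \defining{excess}
$\rmax(n,d) - \rgen(n,d)$ is positive for all $n,d \geq 3$, and whether it is unbounded.
For ternary forms its order of growth is known, since by \cite{BT,DP1,DP2}
\begin{equation}\label{eqn: ternary}
  \left\lfloor \frac{d^2+2d+5}{4} \right\rfloor \leq \rmax(3,d)
  \leq \left\lfloor \frac{d^2+6d+1}{4} \right\rfloor,
\end{equation}
while $\rgen(3,d) \approx d^2/6$.
In any number of variables $\rmax(n,d) \leq 2\rgen(n,d)-1$, see \cite{BlT,BHMT}.

For quaternary forms, \cite[Theorem~2]{BT} states that
$\rmax(4,d) \geq \rgen(4,d)+1$ when $d \geq 3$ is odd.
The examples are of the shape $xG + K$, where $G$ and $K$ are forms in the other three variables.
Even degrees are listed as open in \cite{BHMT};
for quartics, see Flavi's work on squares of quadrics \cite{Flavi}.
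We know of no published lower bound greater than $\rgen(4,d)+1$ in any degree $d \geq 4$.

We show that the excess grows at least as fast as $d^{3/2}$.

\begin{theorem}\label{thm: lower}
As $d \to \infty$ through all integers,
\[
  \rmax(4,d) \geq \rgen(4,d) + \frac{d^{3/2}}{\sqrt{96}} - O(d^{5/4}).
\]
Ranks this large occur for forms $xG(y,z,w) + K(y,z,w)$.
\end{theorem}

In odd degrees no choice of $G$ and $K$ gives a larger exponent.

\begin{theorem}\label{thm: upper}
Let $d \geq 3$ be odd. Every form $F = xG(y,z,w) + K(y,z,w)$ of degree $d$ satisfies
\[
  r(F) \leq \rgen(4,d) + (d+3)\sqrt{\frac{d+1}{2}} + 2d + 1 .
\]
\end{theorem}

So the greatest rank of a form $xG+K$ of odd degree $d$ is $\rgen(4,d) + \Theta(d^{3/2})$.
We do not prove an upper bound of this order for arbitrary quaternary forms;
see Remark~\ref{remark: open}.

Simpler choices of $G$ give bounds with no error term, which cover the small degrees.
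Some values are in Table~\ref{table: ranks}.

\begin{proposition}\label{prop: explicit}
Let $d \geq 3$. There is a form $F = xG+K$ of degree $d$ with
\[
  r(F) \geq \frac14\binom{d+3}{3} +
  \begin{cases}
    \lfloor (d+3)/5 \rfloor & \text{if $d$ is odd,}\\
    3(d+2)/8 & \text{if $d$ is even.}
  \end{cases}
\]
In particular $\rmax(4,d) > \rgen(4,d)$.
\end{proposition}

Together with Theorem~\ref{thm: lower}, this gives a constant $c>0$ such that
$\rmax(4,d) \geq \rgen(4,d) + c\,d^{3/2}$ for every $d \geq 3$.

\begin{table}[htb]
\begin{tabular}{l rrrrr rrrrr}
\toprule
degree & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12 & 13 \\
\midrule
Generic rank & 10 & 14 & 21 & 30 & 42 & 55 & 72 & 91 & 114 & 140 \\
Bound in \cite{BT} & 10 & 15 & 21 & 31 & 42 & 56 & 72 & 92 & 114 & 141 \\
Proposition~\ref{prop: explicit} & 11 & 15 & 24 & 32 & 45 & 57 & 76 & 93 & 119 & 143 \\
\bottomrule
\end{tabular}
\medskip
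\caption{Lower bounds for $\rmax(4,d)$ in small degrees.}\label{table: ranks}
\end{table}

We build on the idea of \cite{BT}, which is to take $G$ special and $K$ general.
There the middle catalecticant of $G$ has corank $1$,
and the final remark of that paper proposes going one step further.
We take the corank $t$ to be of order $d^{3/2}$.
This forces $t$ extra terms in any decomposition of $xG+K$ in which every term involves $x$.
The difficulty is that terms without $x$ change $K$, and a suitable change
can save on the order of $t^2/d$ of the other terms.
We show that such a change costs essentially at least as many terms as it saves,
provided the apolar ideal of $G$ is generated by the Pfaffians
of a general skew-symmetric matrix of size about $\sqrt{3d/2}$.

\section{Preliminaries}

All vector spaces are complex.
The ring $T = \C[\alpha,\beta,\gamma,\delta]$ acts on $S = \C[x,y,z,w]$ by differentiation,
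written $\Theta \hook F$, with $\alpha = \partial/\partial x$ and so on.
Put $S' = \C[y,z,w]$ and $T' = \C[\beta,\gamma,\delta] = T/(\alpha)$.
For $\Theta \in T_d$ and $\ell \in S_1$ we have $\Theta \hook \ell^d = d!\,\Theta(\ell)$.
Hence $F \in S_d$ is a linear combination of the $d$th powers of the points of a finite set
$Z \subset \PP S_1$ if and only if $I(Z)_d$ annihilates $F$.

Throughout, $d \geq 3$, $G \in S'_{d-1}$ is nonzero, and $K \in S'_d$.
We write $J = G^\perp$ for the annihilator of $G$ in $T'$,
and $\al(G) = \dim T'/J$ for the \defining{apolar length}.
By Macaulay's theorem the algebras $T'/J$ are exactly the graded Artinian Gorenstein
quotients of $T'$ of socle degree $d-1$, and their Hilbert functions are symmetric; see \cite{IK}.
For $\psi \in T'_d$, $\phi \in T'_{d-1}$ and $\Xi \in T_{d-2}$ we have
\begin{equation}\label{eqn: action}
  (\psi + \alpha\phi + \alpha^2\Xi) \hook (xG+K) = \psi \hook K + \phi \hook G .
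\end{equation}

Set $p = \lfloor (d-1)/2 \rfloor$ and $q = \lfloor d/2 \rfloor$, so that $p+q = d-1$, and let
\begin{equation}\label{eqn: rho}
  \rho(d) = \dim T_{p-1} + \dim T_q = \frac14\binom{d+3}{3} +
  \begin{cases}
    0 & \text{if $d$ is odd,}\\
    3(d+2)/8 & \text{if $d$ is even.}
  \end{cases}
\end{equation}
Thus $\rho(d) = \rgen(4,d)$ for odd $d$, and $\rho(d) > \rgen(4,d)$ for even $d$.

\begin{definition}
Fix $G$. For $L \in S'_d$ and $0 \leq i \leq d$ consider the pairing
\[
  B_i(L) \colon J_i \times J_{d-i} \to \C, \qquad (\psi,\theta) \mapsto \psi\theta \hook L .
\]
Let $U_i = U_i(L) \subseteq J_i$ be its left kernel, and $u_i = \dim U_i$. Put
\[
  \Delta(L) = \sum_{i \leq p} u_i + \sum_{i \leq q} u_i,
  \qquad
  W(L) = \sum_{i=0}^d U_i U_{d-i} \subseteq (J^2)_d,
\]
where $U_iU_{d-i}$ denotes the span of the products.
\end{definition}

The right kernel of $B_i(L)$ is $U_{d-i}$, so
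\begin{equation}\label{eqn: duality}
  u_{d-i} - u_i = \dim J_{d-i} - \dim J_i .
\end{equation}
Also $\beta U_i \subseteq U_{i+1}$ for $i<d$, so the sequence $u_i$ is nondecreasing.

Our first bound is a variant of \cite[Propositions 3 and 4]{BT};
related bounds appear in \cite{DT,CCCGW}.

\begin{proposition}\label{prop: count}
Let $xG+K = \ell_1^d + \dotsb + \ell_r^d$ with the $\ell_i$ nonzero and pairwise nonproportional.
Suppose that the $\ell_i$ lying in $S'$ are exactly $\ell_1,\dotsc,\ell_s$,
and put $L = K - \ell_1^d - \dotsb - \ell_s^d$. Then
\[
  r \geq \rho(d) + \dim J_p + s - \Delta(L).
\]
\end{proposition}

\begin{proof}
Let $I \subset T$ be the ideal of the points $[\ell_{s+1}],\dotsc,[\ell_r]$.
It annihilates $xG+L$.
For $\Theta \in T_p$ and $\Theta' \in T_q$,
\[
  \Theta\Theta' \hook G = \alpha\Theta\Theta' \hook (xG+L)
  = d! \sum_{i>s} \alpha(\ell_i)\,\Theta(\ell_i)\,\Theta'(\ell_i).
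\]
The left side is a pairing of rank $\dim T'_p - \dim J_p$.
The right side is a nondegenerate diagonal form on $\C^{r-s}$,
restricted to a pair of subspaces of dimensions $\dim (T/I)_p$ and $\dim (T/I)_q$.
Sylvester's rank inequality gives
\[
  \dim T'_p - \dim J_p \geq \dim (T/I)_p + \dim (T/I)_q - (r-s),
\]
that is, $r - s \geq \rho(d) + \dim J_p - \dim I_p - \dim I_q$.

Let $\bar I$ be the image of $I$ in $T'$.
Since $I \cap (\alpha) = \alpha I$, we have $\dim I_m = \sum_{i \leq m} \dim \bar I_i$ for every $m$.
So it is enough to show $\bar I_i \subseteq U_i$ for $i \leq q$.
Let $\Psi = \psi + \alpha\phi + \alpha^2\Xi \in I_i$ with $\psi,\phi \in T'$.
Applying \eqref{eqn: action} to $\alpha\theta\Psi$ and $xG+L$, for all $\theta \in T'_{d-1-i}$,
shows $\psi \in J$.
Applying it to $\theta\Psi$ with $\theta \in J_{d-i}$ shows
$\theta\psi \hook L = -\theta\phi \hook G = 0$.
Hence $\psi \in U_i$.
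\end{proof}

The next statement bounds $s$ from below.

\begin{proposition}\label{prop: cost}
Fix $G$ and let $K \in S'_d$ be general.
If $L \in S'_d$ and $K - L$ is a sum of $s$ $d$th powers of elements of $S'_1$,
then $3s \geq \dim W(L)$.
\end{proposition}

\begin{proof}
Partition $S'_d$ into finitely many locally closed subvarieties $X$,
on each of which all the $u_i$ and $\nu = \dim W(L)$ are constant.
The pairing $B_i(L)$ is linear in $L$ and has constant rank on $X$.
A tangent vector to the variety of matrices of a fixed rank
vanishes on the product of the left and right kernels.
So a tangent vector to $X$ at $L$ is annihilated by $U_iU_{d-i}$ for each $i$,
and therefore $\dim X \leq \dim S'_d - \nu$.
If $3s < \nu$, the forms $L + \ell_1^d + \dotsb + \ell_s^d$ with $L \in X$ and $\ell_i \in S'_1$
are not dense in $S'_d$.
A general $K$ avoids these finitely many sets.
\end{proof}

We will use the graded Buchsbaum--Eisenbud structure theorem \cite{BE},
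see also \cite[Appendix~B]{IK}.
Let $A$ be $T'$ or $T$, let $j \geq 3$ be odd, and let $g_1 \leq \dotsb \leq g_j$ be integers with
\begin{equation}\label{eqn: degrees}
  2(g_1 + \dotsb + g_j) = (j-1)(d+2).
\end{equation}
Let $M$ be a skew-symmetric $j \times j$ matrix over $A$ whose entry $M_{ab}$ is homogeneous
of degree $d+2-g_a-g_b$, and is zero if this number is not positive.
Deleting row and column $a$ gives a signed Pfaffian $\psi_a$ of degree $g_a$, and $M\psi = 0$.
The theorem says that the ideal $P = (\psi_1,\dotsc,\psi_j)$ has height at most $3$,
and that if the height is $3$ then $A/P$ is Gorenstein with minimal free resolution
\begin{equation}\label{eqn: resolution}
  0 \to A(-d-2) \to \bigoplus_a A(g_a-d-2) \xrightarrow{\ M\ } \bigoplus_a A(-g_a) \to A .
\end{equation}
For $A = T'$, the ideals of height $3$ obtained in this way are exactly the ideals $G^\perp$
with $\deg G = d-1$.

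The following lemma is known, see \cite{BS,KU}. We include a short proof.

\begin{lemma}\label{lemma: square}
Suppose $P$ has height $3$. Then $A/P^2$ has projective dimension at most $3$.
The $A$-linear relations among the products $\psi_a\psi_b$, $a \leq b$, are generated by the relations
$\psi_a (M\psi)_b = 0$, which have degrees $d+2+g_a-g_b$.
\end{lemma}

\begin{proof}
Consider the complex of free modules of $j \times j$ matrices over $A$
\[
  0 \to \{\text{skew-symmetric}\} \xrightarrow{B \mapsto MB}
  \{\text{all}\}/A\cdot\mathrm{Id} \xrightarrow{C \mapsto CM + (CM)^{\mathsf T}}
  \{\text{symmetric}\}.
\]
Its cokernel is $\Sym^2(\operatorname{coker} M) = \Sym^2 P$.
At a point outside $V(P)$ the matrix $M$ has rank $j-1$.
There the second map has rank $\binom{j+1}{2}-1$.
The first map is injective there: $MB = c\cdot\mathrm{Id}$ forces $c=0$,
so $B$ is skew-symmetric of rank at most $1$, and $B=0$.
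The two ranks add up to $j^2-1$, and $V(P)$ has codimension $3$.
So the complex is exact by the criterion of \cite{BEexact}.

Hence $\Sym^2 P$ has projective dimension at most $2$,
and has no associated prime of height $3$ or more.
The kernel of $\Sym^2 P \to P^2$ is supported on $V(P)$, so it is zero.
\end{proof}

\section{Forms with rank far above the generic rank}

By Propositions \ref{prop: count} and~\ref{prop: cost}, we want $G$ such that $J_p$ is large
and $\Delta(L)$ is never much larger than $\frac13 \dim W(L)$.
We begin with the cases in which $J$ has no elements of degree less than $q$.

\begin{proof}[Proof of Proposition~\ref{prop: explicit}]
In each case we apply Proposition~\ref{prop: count} to a shortest decomposition of $F = xG+K$.

Let $d$ be even and let $G$ be general. Then $J_i = 0$ for $i \leq p$ by \cite[Prop.~3.12]{IK},
so $\Delta(L) = u_q$.
Let $K$ be a sum of $\dim J_q$ general powers, so that $B_q(K)$ is nondegenerate.
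Subtracting one power changes the rank of this pairing by at most $1$.
So $u_q \leq s$ and $r(F) \geq \rho(d)$.

Let $d = 2k+1$ and $t = \lfloor (d+3)/5 \rfloor \leq k$.
Let $G$ be a sum of $\binom{k+2}{2} - t$ general powers and let $K$ be general.
By \cite[Lemma~1.17]{IK},
\[
  \dim (T'/J)_i = \min\bigl\{\dim T'_i,\ \dim T'_{2k-i},\ \tbinom{k+2}{2}-t\bigr\}.
\]
So $J_i = 0$ for $i<k$, $\dim J_k = t$, and $\dim J_{k+1} = d+2$.
Thus $\Delta(L) = 2u_k$.
Suppose $u_k > 0$.
Counting leading monomials gives $\dim U_kU_{k+1} \geq u_k + u_{k+1} - 1$.
By Proposition~\ref{prop: cost} and \eqref{eqn: duality},
\[
  3s \geq 2u_k + d + 1 - t \geq 2u_k + 4t - 2 \geq 6u_k - 2 .
\]
So $s \geq 2u_k$, which also holds if $u_k=0$. Hence $r(F) \geq \rho(d) + t$.
\end{proof}

To make $J_p$ larger we need generators of much lower degree.
Let $j$ be odd with $3 \leq j \leq d/2$, and put
\[
  g = \left\lfloor \frac{(j-1)(d+2)}{2j} \right\rfloor,
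  \qquad \mu = \dim T'_{q-g}.
\]
Choose $g_1,\dotsc,g_j \in \{g,g+1\}$ satisfying \eqref{eqn: degrees}.
Then $d+2-g_a-g_b \geq d - 2g \geq (d+2)/j - 2 > 0$ for all $a,b$.
Let $M$ be a general skew-symmetric matrix over $T'$ with entries of these degrees.
Skew-symmetric matrices of corank at least $3$ have codimension $3$,
so $M$ has corank $1$ at every point of $\PP^2$.
Its Pfaffians therefore generate an ideal $J = G^\perp$ with $\deg G = d-1$.

\begin{lemma}\label{lemma: key}
Let $G$ be as above.
Suppose $0 < \epsilon < 1$ and $12\mu \leq (1-\epsilon)d$.
Then for every $L \in S'_d$,
\[
  \Delta(L) \leq \frac13 \dim W(L) + \frac{d}{8\epsilon}.
\]
\end{lemma}

\begin{proof}
By \eqref{eqn: resolution} the $\psi_a$ have no relations in degrees at most $d-g$.
By Lemma~\ref{lemma: square} the products $\psi_a\psi_b$ have no relations in degree $d$.
Introduce indeterminates $Y_1,\dotsc,Y_j$ standing for $\psi_1,\dotsc,\psi_j$.
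Then each element of $J_i$, $i \leq d-g$, is represented by a unique linear form in the $Y_a$
with coefficients in $T'$, and each element of $(J^2)_d$ by a unique quadratic form.
This representation respects products.

In particular $\dim J_i = \sum_a \binom{i-g_a+2}{2}$ for $g \leq i \leq d-g$.
For $g \leq e \leq q$, equations \eqref{eqn: duality} and \eqref{eqn: degrees} give
\begin{equation}\label{eqn: growth}
  u_{d-e} \geq \dim J_{d-e} - \dim J_e
  = \frac{d-2e}{2} \sum_a (d+3-2g_a) = \frac{(d-2e)(d+j+2)}{2}.
\end{equation}

Order the monomials in the $Y_a$ lexicographically.
For a vector space $V$ of forms in the $Y_a$ and a monomial $Y$, let $V[Y] \subseteq T'$ be the space of
coefficients of $Y$ in those elements of $V$ that involve no monomial larger than $Y$.
Then $\dim V = \sum_Y \dim V[Y]$. Writing $W = W(L)$, we have
\begin{equation}\label{eqn: leading}
  U_i[Y_a] \cdot U_{d-i}[Y_b] \subseteq W[Y_aY_b] \qquad (g \leq i \leq d-g).
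\end{equation}

Call an index $a$ \emph{active} if $U_i[Y_a] \neq 0$ for some $i \leq q$,
and let $e_a$ be the least such $i$. Thus $g \leq e_a \leq q$.
Let $m$ be the number of active indices, and put
\[
  \sigma = \sum_{a \text{ active}} (d - 2e_a).
\]

First we bound $\Delta(L)$ from above.
For $i \leq q$ we have $U_i[Y_a] \subseteq T'_{i-g_a}$, so $\dim U_i[Y_a] \leq \mu$.
In the sum $\Delta(L) - u_q = \sum_{i \leq p} u_i + \sum_{i \leq q-1} u_i$,
an active index $a$ contributes to at most $(p-e_a+1) + (q-e_a) = d-2e_a$ terms.
The other indices contribute nothing. Hence
\begin{equation}\label{eqn: Delta}
  \Delta(L) \leq \mu\sigma + u_q, \qquad u_q \leq m\mu .
\end{equation}

Next we bound $\dim W$ from below.
Let $a$ be active.
By \eqref{eqn: leading}, multiplication by a nonzero element of $U_{e_a}[Y_a]$
embeds $U_{d-e_a}[Y_b]$ in $W[Y_aY_b]$ for every $b$.
Sum over all $b$ and all active $a$. Each monomial $Y_aY_b$ occurs at most twice, so
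\[
  2\dim W \geq \sum_{a \text{ active}} u_{d-e_a}.
\]
With \eqref{eqn: growth} this gives $\dim W \geq d\sigma/4$.
Since $d-e_a \geq q$ and the $u_i$ are nondecreasing, it also gives $\dim W \geq m u_q/2$.
Averaging these bounds with weights $1-\epsilon$ and $\epsilon$,
\[
  \frac13 \dim W \geq \frac{(1-\epsilon)d\sigma}{12} + \frac{\epsilon m u_q}{6}
  \geq \mu\sigma + \frac{\epsilon m u_q}{6}.
\]
By \eqref{eqn: Delta} we get $\Delta(L) - \frac13\dim W \leq (1 - \epsilon m/6)\,u_q$.
If $m \geq 6/\epsilon$ this is at most $0$.
Otherwise it is at most $(1-\epsilon m/6)\,m\mu \leq 3\mu/(2\epsilon) \leq d/(8\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: lower}]
Let $d$ be large, let $\epsilon = d^{-1/4}$, and let $j$ be the least odd integer
greater than $(1+\epsilon)\sqrt{3d/2}$.
Take $G$ as above and $K$ general.
The numbers $q-g$ and $p-g_a$ are all equal to
\[
  \frac{d}{2j} + O(1) = \frac{\sqrt{d/6}}{1+\epsilon} + O(1).
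\]
So $12\mu = d/(1+\epsilon)^2 + O(d^{1/2}) = d - 2d^{3/4} + O(d^{1/2})$.
For large $d$ this is at most $(1-\epsilon)d$, and Lemma~\ref{lemma: key} applies. Moreover
\[
  \dim J_p = \sum_{a=1}^j \binom{p-g_a+2}{2}
  = \sqrt{\frac{3d}{2}} \cdot \frac{d}{12}\,\bigl(1+O(\epsilon)\bigr)
  = \frac{d^{3/2}}{\sqrt{96}} + O(d^{5/4}).
\]
Take a shortest decomposition of $xG+K$, with $s$ and $L$ as in Proposition~\ref{prop: count}.
By Proposition~\ref{prop: cost} and Lemma~\ref{lemma: key},
$s \geq \frac13\dim W(L) \geq \Delta(L) - d^{5/4}/8$. Therefore
\[
  r(xG+K) \geq \rho(d) + \dim J_p - \frac{d^{5/4}}{8}.
\]
Since $\rho(d) \geq \rgen(4,d)$, the theorem follows.
\end{proof}

\section{An upper bound for forms of degree one in a variable}

Now let $d = 2k+1$, let $G \neq 0$ and $K$ be arbitrary, and put $t = \dim J_k$.
We give two upper bounds for $r(xG+K)$, one for large $t$ and one for small $t$.
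Both come from lifting $J$ to the ideal of a set of points in $\PP^3$.

Let $M$ be a matrix for $J$ as in \eqref{eqn: resolution}.
Let $\cA$ be the space of complex skew-symmetric $j \times j$ matrices $N$
such that $N_{ab} = 0$ whenever $g_a + g_b \geq d+2$.
For $N \in \cA$ let $I_N \subset T$ be generated by the Pfaffians of size $j-1$ of the matrix
\[
  \bigl( M_{ab} + N_{ab}\,\alpha^{d+2-g_a-g_b} \bigr).
\]
Then $T/(I_N + (\alpha)) = T'/J$ is Artinian.
So $I_N$ has height $3$, the ring $T/I_N$ is Cohen--Macaulay, and $\alpha$ is a nonzerodivisor on it.
Thus $I_N$ is the saturated ideal of a scheme $Z_N$ of length $\al(G)$ lying in the chart $\alpha = 1$.
In that chart $Z_N$ is defined by the Pfaffians of $M(v)+N$, $v \in \C^3$.

Since $(T'/J)_d = 0$, multiplication by $\alpha$ is a bijection $(T/I_N)_{d-1} \to (T/I_N)_d$.
The form $G$ is a linear functional on the first space.
So there is exactly one form of degree $d$ annihilated by $(I_N)_d$
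whose derivative with respect to $x$ is $G$. We write it as $xG + K_N$.
If $Z_N$ is reduced then $r(xG+K_N) \leq \al(G)$.

Geramita and Migliore \cite{GM} showed that some reduced set of points has the same graded Betti numbers as $J$.
We need a reduced lifting of $J$ itself.
The proof uses antidiagonal leading terms of Pfaffians, as in \cite{HT}.

\begin{lemma}\label{lemma: reduced}
For general $N \in \cA$ the scheme $Z_N$ is reduced.
\end{lemma}

\begin{proof}
We claim that $g_a+g_b < d+2$ whenever $a<b$ and $a+b \leq j+2$.
As the $g_a$ are nondecreasing, we may assume $a+b = j+2$.
If $g_a+g_b \geq d+2$, the last $a-1$ columns of $M$ vanish outside the first $a-1$ rows.
After deleting the first row and column they are linearly dependent.
Then $\psi_1 = 0$, contrary to the minimality of \eqref{eqn: resolution}.

Let $X$ be the generic matrix of $\cA$, and give the variable $X_{ab}$ the weight $(b-a)^2$.
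Among the perfect matchings of a set of integers, the nested matching is the only one of greatest weight.
Consider the three Pfaffians of $X$ that omit the index $j$, $(j+1)/2$, or $1$.
By the claim, their leading monomials are the products of the $X_{ab}$, $a<b$,
with $a+b = j$, $j+1$, or $j+2$, respectively.
These monomials are squarefree and pairwise coprime.
So the three Pfaffians are a Gr\"obner basis, and they define a reduced subscheme $D \subset \cA$
of codimension $3$.

The scheme $\{(v,N) \in \C^3 \times \cA : M(v)+N \in D\}$ is isomorphic to $\C^3 \times D$.
It is reduced of dimension $\dim \cA$, so its fiber over a general $N$ is finite and reduced.
That fiber contains $Z_N$ as a closed subscheme.
\end{proof}

\begin{proposition}\label{prop: large t}
We have $r(xG+K) \leq \rgen(4,d) + (k+2)^2 - t^2/(k+1)$.
\end{proposition}

\begin{proof}
Take $N \in \cA$ general. By Lemma~\ref{lemma: reduced} and \eqref{eqn: ternary},
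\[
  r(xG+K) \leq r(xG+K_N) + r(K-K_N) \leq \al(G) + (k+2)^2 .
\]
By the symmetry of the Hilbert function and \eqref{eqn: rho},
\[
  \al(G) = \rgen(4,d) - t - 2\sum_{i \geq 1} \dim J_{k-i}.
\]
The Hilbert function of a graded Artinian Gorenstein quotient of $T'$ is unimodal
\cite[Theorem~4.2]{Stanley}. Hence for $1 \leq i \leq k$,
\[
  \dim J_{k-i} \geq t - (\dim T'_k - \dim T'_{k-i}) \geq t - i(k+1).
\]
For $i>k$ the last expression is at most $0$.
So $\dim J_{k-i} \geq f(i)$ for all $i \geq 1$, where $f(\xi) = \max\{0,\, t-\xi(k+1)\}$.
Since $f$ is convex,
\[
  t + 2\sum_{i \geq 1} f(i) \geq 2\int_0^\infty f(\xi)\,d\xi = \frac{t^2}{k+1}. \qedhere
\]
\end{proof}

For small $t$ we reduce to the case $t=0$, where we need a bound that holds on a whole neighborhood.
It comes from a decomposition at which the summation map has surjective differential.
Buczy\'nski and Micha{\l}ek \cite{BM} use the same device at the zero tensor.

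\begin{lemma}\label{lemma: compressed}
If $t = 0$, then every form in some Euclidean neighborhood of $xG+K$ in $S_d$
has rank at most $\rgen(4,d) + 2d+1$.
\end{lemma}

\begin{proof}
All $g_a \geq k+1$. So the minimal relations have degrees $d+2-g_a \geq k+2$,
which forces $g_a = k+1$ for all $a$.
Hence $M$ has linear entries, $j = d+2$ by \eqref{eqn: degrees},
and $\cA$ consists of all skew-symmetric matrices.
Also $\al(G) = \rgen(4,d)$.

We first show that $N \mapsto K_N$ is a linear isomorphism $\cA \to S'_d$.
The Pfaffians of $M + \alpha N$ are $\psi_a + \alpha\phi_a$ modulo $\alpha^2$,
where $\phi_a \in T'_k$ is linear in $N$, and they satisfy $M\phi + N\psi = 0$.
By \eqref{eqn: action},
\[
  \theta\psi_a \hook K_N = -\theta\phi_a \hook G \qquad (\theta \in T'_k).
\]
The products $\theta\psi_a$ span $J_d = T'_d$, so $K_N$ is linear in $N$.
If $K_N = 0$ then each $\phi_a$ lies in $J_k = 0$.
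Then $N\psi = 0$, so $N=0$.
Finally, both spaces have dimension $\binom{d+2}{2}$.

Next we change $K$ by a few powers to make the corresponding scheme reduced.
Take general $\ell_1,\dotsc,\ell_{2d+1} \in S'_1$.
Define $N_0, \dotsc, N_{2d+1}$ by $K_{N_0} = K$ and $K_{N_i} = \ell_i^d$ for $i \geq 1$,
and let $\cN$ be the span of $N_1,\dotsc,N_{2d+1}$.
Powers span $S'_d$. So for a fixed $2$-dimensional subspace of $\C^{d+2}$,
being isotropic for $N_i$ is a nontrivial condition on $\ell_i$.
These subspaces form a Grassmannian of dimension $2d$.
Hence none of them is isotropic for all of $\cN$.
Let $E \subseteq \C^{d+2}$ have dimension $c \geq 3$.
The annihilator of $\cN$ in $\bigwedge^2 E$ meets the cone of decomposable vectors only at $0$,
and that cone has dimension $2c-3$. So
\begin{equation}\label{eqn: restriction}
  \text{the restriction map } \cN \to \textstyle\bigwedge^2 E^* \text{ has rank at least } 2c-3 .
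\end{equation}

Let $\Gamma \subset \C^3 \times \cN$ be the scheme defined by the Pfaffians of size $j-1$ of
$M(v)+N_0+N$. Its fiber over $N$ is $Z_{N_0+N}$.
Recall that the skew-symmetric matrices of corank $c$ form a smooth variety,
with normal space $\bigwedge^2 E^*$ at a matrix with kernel $E$.
Near a matrix of corank $3$, the ideal of this variety is generated by the Pfaffians of size $j-1$.
By \eqref{eqn: restriction}, $\Gamma$ is smooth of dimension $\dim\cN$ at its points of corank $3$.
Its points of corank $c \geq 5$ form a set of dimension at most $\dim \cN + 3 - (2c-3) < \dim\cN$.
By generic smoothness, $Z = Z_{N_0+N}$ is reduced for general $N \in \cN$.

Fix such an $N$ and put $F' = xG+K+K_N$. Then $r(K_N) \leq 2d+1$,
and $F'$ is a linear combination of the powers of the $r = \rgen(4,d)$ points of $Z$.
Since $J_k = 0$, Proposition~\ref{prop: count} gives $r(F') \geq r$.
So no coefficient is zero, and we can write $F' = m_1^d + \dotsb + m_r^d$ with $Z = \{[m_1],\dotsc,[m_r]\}$.

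At $(m_1,\dotsc,m_r)$, the differential of the summation map $(S_1)^r \to S_d$
has image $\sum_i m_i^{d-1}S_1$.
Its annihilator in $T_d$ consists of the forms singular at every point of $Z$,
that is, the forms of degree $d$ in the saturation of $I(Z)^2$.
By Lemma~\ref{lemma: square}, $T/I(Z)^2$ has positive depth, so $I(Z)^2$ is saturated.
It is generated in degree $2k+2 > d$, so the annihilator is zero and the differential is surjective.
Hence all forms near $F'$ have rank at most $r$. Subtracting $K_N$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop: small t}
We have $r(xG+K) \leq \rgen(4,d) + 2t + 2d+1$.
\end{proposition}

\begin{proof}
The space $J_k$ is the kernel of the symmetric form $(\psi,\theta) \mapsto \psi\theta \hook G$ on $T'_k$.
If $\ell \in S'_1$ is not a common zero of $J_k$, then adding $\ell^{d-1}$ to $G$
lowers the dimension of this kernel by one.
So there are $\ell_1,\dotsc,\ell_t \in S'_1$ such that Lemma~\ref{lemma: compressed} applies to
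$G' = G + \sum_i \ell_i^{d-1}$. As $\eta \to 0$, the form
\[
  xG + K + \sum_{i=1}^t \frac{(\ell_i + \eta x)^d - \ell_i^d}{\eta d}
\]
tends to $xG'+K$. For small $\eta \neq 0$ it therefore has rank at most $\rgen(4,d)+2d+1$.
It differs from $xG+K$ by $2t$ powers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: upper}]
If $G=0$ then \eqref{eqn: ternary} gives $r(F) \leq (k+2)^2 \leq \rgen(4,d) + 2d+1$.
Let $G \neq 0$.
If $t \geq (k+2)\sqrt{k+1}$, then $r(F) \leq \rgen(4,d)$ by Proposition~\ref{prop: large t}.
Otherwise $2t < (d+3)\sqrt{(d+1)/2}$, and Proposition~\ref{prop: small t} gives the bound.
\end{proof}

\begin{remark}\label{remark: open}
The main question we leave open is whether $\rmax(4,d) - \rgen(4,d) = O(d^{3/2})$.
By Theorem~\ref{thm: upper}, a larger order of growth in odd degrees would require forms
that are not annihilated by the square of any linear differential operator.
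The proof of that theorem does not extend to even $d$.
In that case $(J^2)_d \neq 0$ for every $G$, and this space annihilates every $K_N$,
so $N \mapsto K_N$ is not surjective.
We also do not determine the best coefficient of $d^{3/2}$ for the forms $xG+K$ of odd degree;
our lower and upper bounds for it are $1/\sqrt{96}$ and $1/\sqrt{2}$.
\end{remark}

\end{document}
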